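# Short proofs for $k$-clusters of high-intensity random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Penrose and Yang found the sharp asymptotics of the probability that the origin lies in a $k$-cluster of the high-intensity Gilbert graph. They also proved Poisson and normal approximations for the number of $k$-clusters in a finite random geometric graph. We give short proofs of both results at full strength. The first follows from one pointwise inequality. For the second, one coupling gives the variance and the Poisson approximation, for Poisson and binomial samples together. The coupling works whenever $r\to0$ and $nr^d\to\infty$, and it settles the case $d=1$, which Penrose and Yang left as a conjecture.

## 1. Results

Fix $d\ge1$, and let $\theta$ be the volume of the unit ball in $\mathbb R^d$. Write $B(a,r)$ for a closed ball, and $B_r(x)=\bigcup_iB(x_i,r)$ for a finite set or tuple $x$. The graph $G(\mathcal X,r)$ joins the points of $\mathcal X$ at distance at most $r$. A *$k$-cluster* is a component with $k$ vertices.

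### The cluster at the origin

Let $\mathcal H_\lambda$ be a Poisson process of intensity $\lambda$ on $\mathbb R^d$. Let $p_k(\lambda)$ be the probability that $0$ lies in a $k$-cluster of $G(\mathcal H_\lambda\cup\{0\},1)$. Clearly $p_1(\lambda)=e^{-\theta\lambda}$, and we put $\alpha_1=1$. For $m\ge1$ and $z\in(\mathbb R^d)^m$, put
$$
g(z)=\int_{\bigcup_iB(z_i/2,\,|z_i|/2)}|y|^{1-d}\,dy,
\qquad
\alpha_{m+1}=\frac1{m!}\int_{(\mathbb R^d)^m}e^{-g(z)}\,dz .
$$

**Theorem 1.** *Fix $m\ge1$. As $\lambda\to\infty$,*
$$
\lambda^{m(d-1)}e^{\theta\lambda}p_{m+1}(\lambda)=\alpha_{m+1}+O(1/\lambda).
$$
*Given that the cluster of $0$ has $m$ other points, let $Z$ list them in uniformly random order, multiplied by $\lambda$. The law of $Z$ is within total variation distance $O(1/\lambda)$ of the law with density $e^{-g}/(m!\,\alpha_{m+1})$.*

### The number of clusters

Let $A\subset\mathbb R^d$ be compact with $C^1$ boundary. That is, near each boundary point and after a rotation, $A$ is the region on and above the graph of a $C^1$ function. If $d=1$, let $A$ be an interval. Let $\nu$ be a probability measure on $A$ whose density $f$ is continuous and positive on $A$. Put $f_0=\min_Af$ and $f_1=\min_{\partial A}f$.

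Let $X_1,X_2,\dots$ be independent with law $\nu$, and let $\mathcal X=\{X_1,\dots,X_N\}$. In the *binomial case*, $N=n$. In the *Poisson case*, $N\sim\mathrm{Po}(n)$ is independent of the $X_i$.

Fix $k\ge1$ and let $r=r(n)$. Let $K(\cdot)$ count the $k$-clusters of $G(\cdot,r)$, and put
$$
t=nr^d,\quad W=K(\mathcal X),\quad \mu=\mathbb EW,\quad \sigma^2=\operatorname{Var}W,\quad \widehat W=(W-\mu)/\sigma .
$$
We write $d_{TV},d_K,d_W$ for the total variation, Kolmogorov and Wasserstein distances, and $\mathcal N$ for a standard normal variable. Positive constants $c,C$ may change from line to line. They do not depend on $n$, $\lambda$ or the positions of points.

**Theorem 2.** *Suppose $r\to0$ and $t\to\infty$. For all large $n$:*

* **(a)** *In both cases, $d_{TV}(W,\mathrm{Po}(\mu))\le e^{-ct}$ and $|\sigma^2/\mu-1|\le e^{-ct}$.*
* **(b)** *In both cases, $d_K(\widehat W,\mathcal N)\le C(e^{-ct}+\mu^{-1/2})$.*
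* **(c)** *In the Poisson case, $d_K(\widehat W,\mathcal N)\le C\mu^{-1/2}$.*
* **(d)** *In the binomial case, $d_W(\widehat W,\mathcal N)\le Ct\sqrt n/\mu$.*

Penrose and Yang work in the narrower regime
$$
t\to\infty,\qquad b:=\limsup_{n\to\infty}\frac{\theta t}{\log n}<\frac1{\max\{f_0,\ d(f_0-f_1/2)\}}. \tag{1}
$$

**Theorem 3.** *Assume (1). The binomial and Poisson means have ratio $1+O(t^2/n)$, and both satisfy $\mu=ne^{-(\theta f_0+o(1))t}$. If $f$ is constant on $A$, then*
$$
\mu=k^{-1}\alpha_k\,n\,(f_0t)^{(1-k)(d-1)}e^{-\theta f_0t}\,\bigl(1+O(1/t)\bigr).
$$

Thus (1) gives $\mu\ge n^{1-bf_0-o(1)}$, with $bf_0<1$ and $t=O(\log n)$. The bounds in (b), (c) and (d) are then at most
$$
e^{-ct},\qquad n^{(bf_0-1)/2+o(1)},\qquad n^{(2bf_0-1)/2+o(1)}, \tag{2}
$$
respectively.

### Previous work

Alexander [A] found the order of magnitude of $p_k(\lambda)$. Penrose and Yang [PY, Theorems 2.1, 2.2] proved Theorem 1, with weak convergence in place of the total variation bound. (Numbering follows the arXiv version.)

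For $C^{1,1}$ boundaries and under (1), they also proved the mean and variance asymptotics. Their distributional theorem [PY, Theorem 5.1] consists of the Poisson approximation in (a) and the three rates (2), with two differences. Their last exponent has $3bf_0$ in place of $2bf_0$. In the binomial case, their Poisson approximation and first rate require $d\ge2$.

For $k=1$ and $d\ge2$, [PY2] extends the variance asymptotics and the central limit theorem to all dense regimes in which the mean diverges. Hirsch and Owada [HO] quote the asymptotics of $p_k$ as an input to large deviation results. I know of no proof of the full theorems other than that in [PY].

### What is new

For Theorem 1 we start, as [PY] does, from the Mecke formula, scaling and polar coordinates. Pythagoras' theorem replaces their trigonometric estimates. The single inequality (5) replaces both their three-part estimate of the integral and their separate argument for the limit law.

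For Theorem 2(a), [PY] makes two variance computations and two Poisson approximation arguments. The binomial argument has six error terms. One of them needs a compression estimate for clusters, a comparison of boundary and interior contributions, and a geometric lemma that fails for $d=1$.

We use one coupling with three error terms. The key step is to count the neighbours of a typical cluster as *pairs* of clusters. This count is symmetric, so it suffices that *one* of the two clusters forces extra empty space. Lemma 4 shows that this always happens, even at the boundary. No compression estimate is needed, and the variance comes from the same coupling. In particular we prove the $d=1$ conjecture of [PY, Remark 1.1(4)].

Several ingredients are known. Formula (3) says that $g$ is a multiple of the mean width of a convex hull, a familiar quantity for unions of large balls [G, Cs]. Size-bias coupling is a standard method [BHJ, GP], and in the Poisson case our coupling is that of [PY]. Lemma 4 develops an extreme-point argument that [PY] uses away from the boundary. Parts (c) and (d) follow [PY] in applying the general theorems of [CS] and [Ch], with the third moments now bounded directly in terms of $\mu$.

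No result of [PY] is used. We do not treat its concentration inequalities or its sparse regime.

We shall use the Mecke formula [LP, Theorem 4.4]. For a Poisson process $\mathcal P$ with diffuse intensity measure $\kappa$ and measurable $\psi\ge0$, it states that
$$
\mathbb E\sum_x\psi(x,\mathcal P\setminus x)=\int\mathbb E\,\psi(x,\mathcal P)\,\kappa^j(dx),
$$
where the sum is over $j$-tuples of distinct points of $\mathcal P$. For a binomial sample, exchangeability gives the same identity with $\kappa^j$ replaced by $(n)_j\nu^j$ and with a sample of size $n-j$ on the right. Here $(n)_j=n(n-1)\cdots(n-j+1)$.

## 2. Proof of Theorem 1

For $x\in(\mathbb R^d)^m$, put $x_0=0$ and
$$
\|x\|=\max_i|x_i|,\qquad H_x(u)=\max_{0\le i\le m}x_i\cdot u,\qquad v(x)=\operatorname{Vol}\bigl(B_1(x)\setminus B(0,1)\bigr).
$$
Let $S$ be the unit sphere with surface measure (counting measure if $d=1$). For $s>0$ and $u\in S$, the point $su$ lies in $B(x_i/2,|x_i|/2)$ exactly when $s\le x_i\cdot u$. So in polar coordinates
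$$
g(x)=\int_SH_x(u)\,du. \tag{3}
$$
Thus $g$ is homogeneous of degree one. Keeping only $x_0$ and the longest $x_i$ gives $g(x)\ge c\|x\|$.

We claim that
$$
|v(x)-g(x)|\le C\|x\|^2\ \text{ if }\|x\|\le1,
\qquad
v(x)\ge c\|x\|\ \text{ if }\|x\|\le m. \tag{4}
$$
Let $\rho=\|x\|\le1$, so that every ball $B(x_i,1)$ contains $0$. By Pythagoras, the ray from $0$ in direction $u$ leaves this ball at distance $x_i\cdot u+\sqrt{1-a_i^2}$, where $a_i\le\rho$ is the distance from $x_i$ to the line $\mathbb Ru$. The square root lies in $[1-\rho^2,1]$. The ray therefore leaves $\bigcup_{i=0}^mB(x_i,1)$ at distance $R(u)=1+H_x(u)+O(\rho^2)$. Since $0\le H_x\le\rho$,
$$
v(x)=\int_S\frac{R(u)^d-1}{d}\,du=g(x)+O(\rho^2).
$$
This proves the first claim. It also proves the second when $\|x\|$ is below a small constant $\rho_0$. When $\|x\|\ge\rho_0$, the farthest ball alone contributes at least a positive constant to $v(x)$. So (4) holds.

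Now put
$$
q_\lambda(z)=e^{-\lambda v(z/\lambda)}\,\mathbf 1\{G(\{0,z_1/\lambda,\dots,z_m/\lambda\},1)\text{ is connected}\}.
$$
The Mecke formula and the substitution $x=z/\lambda$ give
$$
\mathbb P(\text{the cluster of }0\text{ has }m+1\text{ points},\ Z\in dz)
=\frac{\lambda^{m(1-d)}e^{-\theta\lambda}}{m!}\,q_\lambda(z)\,dz .
$$
Connectedness forces $\|z/\lambda\|\le m$, so both $q_\lambda(z)$ and $e^{-g(z)}$ are at most $e^{-c\|z\|}$. It follows that, for all $z$ and all $\lambda\ge1$,
$$
|q_\lambda(z)-e^{-g(z)}|\le C\lambda^{-1}\|z\|^2e^{-c\|z\|}. \tag{5}
$$
Indeed, if $\|z\|>\lambda$, then $\lambda^{-1}\|z\|^2\ge1$. If $\|z\|\le\lambda$, every point is adjacent to $0$, and we apply (4) together with $|e^{-a}-e^{-a'}|\le|a-a'|\max(e^{-a},e^{-a'})$.

Integrating (5) gives $\int|q_\lambda-e^{-g}|=O(1/\lambda)$. Comparing total masses proves the first assertion, and normalising the two densities proves the second. ∎

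## 3. Proof of Theorem 2(a)

Throughout, $n$ is large. The letter $\eta$ denotes any deterministic bound of the form $Ce^{-ct}$, so it absorbs powers of $t$.

### Clusters rarely have neighbours

**Lemma 4.** *Let $r$ be small. Every nonempty finite $T\subset A$ of diameter at most $2kr$ has a point $y$ with the following property. Some ball of radius $r/4$ inside $A\cap B(y,r)$ misses $B(x,r)$ for every $x\in T$ with $|x-y|>r$.*

*Proof.* Cover $A$ by finitely many open sets, each of which either lies in $A$ or meets $A$ in the region on and above a $1$-Lipschitz graph. By compactness, once $r$ is small, one of these sets contains $B_r(T)$. Let $e$ be its upward unit vector, chosen arbitrarily in the first case.

Choose $y\in T$ maximising $y\cdot e$, and put $y'=y+\frac34re$. The ball $B(y',r/4)$ lies in $B(y,r)$. Its points are at least $r/2$ above $y$ and at most $r/4$ from $y$ horizontally, so it lies in $A$. If $x\in T$ and $|x-y|>r$, then $(y-x)\cdot e\ge0$ gives
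$$
|y'-x|^2>r^2+(3r/4)^2=(5r/4)^2 .
$$
So the ball misses $B(x,r)$. ∎

For $x\in A^k$, let $h(x)$ indicate that $G(x,r)$ is connected, and put $p(x)=\nu(B_r(x))$. Taking $T$ to be a single point shows that
$$
cr^d\le p(x)\le Cr^d. \tag{6}
$$
If $h(x)=h(y)=1$ and $r<\operatorname{dist}(x,y)\le2r$, taking $T=x\cup y$ shows that
$$
\nu\bigl(B_r(x)\cup B_r(y)\bigr)\ge\min\{p(x),p(y)\}+cr^d. \tag{7}
$$

Put $w_j(p)=n^je^{-np}$ in the Poisson case and $w_j(p)=(n)_j(1-p)^{n-j}$ in the binomial case. Since $1-p-q\le(1-p)(1-q)$, in both cases we have
$$
w_k(p)\le n^ke^{-np/2},\qquad w_{2k}(p+q)\le Cn^ke^{-nq/2}\,w_k(p) \tag{8}
$$
for $p,q\in[0,\frac12]$. By the Mecke formula, the mean measure of the $k$-clusters, each listed in random order, is
$$
\Lambda(dx)=\frac1{k!}\,h(x)\,w_k(p(x))\,\nu^k(dx).
$$
Its total mass is $\mu>0$.

**Lemma 5.**

1. *For every $a\in A$, the expected number of $k$-clusters meeting $B(a,(k+1)r)$ is at most $\eta$.*
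2. *The expected number of ordered pairs of distinct $k$-clusters at distance at most $2r$ is at most $\eta\mu$.*

*Proof.* The clusters in part 1 lie in $B(a,2kr)$. By (6) and (8), their expected number is at most $(Cr^d)^kn^ke^{-ct}\le\eta$.

The expectation in part 2 equals
$$
\frac1{k!^2}\iint h(x)h(y)\,\mathbf 1\{r<\operatorname{dist}(x,y)\le2r\}\,
w_{2k}\bigl(\nu(B_r(x)\cup B_r(y))\bigr)\,\nu^k(dy)\,\nu^k(dx).
$$
By symmetry we may restrict to $p(x)\le p(y)$, at the cost of a factor $2$. Then (7) and (8) bound the factor $w_{2k}$ by $Cn^ke^{-ct}w_k(p(x))$. The tuple $y$ lies in $B(x_1,2kr)^k$, which has measure at most $Cr^{dk}$. Integrating over $y$ and then $x$ gives at most $Ct^ke^{-ct}\mu$. ∎

### The coupling

Draw $\xi$ with law $\Lambda/\mu$, independently of $N$ and the $X_i$, and put $D=B_r(\xi)$. Let $Y_1,Y_2,\dots$ be the terms of $X_1,X_2,\dots$ that lie outside $D$. Put $\mathcal Y_j=\{Y_1,\dots,Y_j\}$ and $M=|\mathcal X\setminus D|$, so that $\mathcal X\setminus D=\mathcal Y_M$. Given $\xi$, the $Y_i$ are independent with law $\nu(\cdot\mid D^c)$, and they are independent of $M$. Define
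$$
M'=\begin{cases}M&\text{in the Poisson case,}\\ n-k&\text{in the binomial case,}\end{cases}
\qquad V=K(\mathcal Y_{M'}).
$$
Given $\xi$, the set $\mathcal Y_{M'}$ has the law of the Poisson process, or of a sample of size $n-k$, conditioned to miss $D$. The Mecke formula therefore reads
$$
\mathbb E\sum_{x\text{ a }k\text{-cluster of }\mathcal X}\psi(x,\mathcal X\setminus x)=\mu\,\mathbb E\,\psi(\xi,\mathcal Y_{M'}). \tag{9}
$$
Removing a $k$-cluster lowers $K$ by exactly one. Hence, for bounded or nonnegative $\varphi$,
$$
\mathbb E[W\varphi(W)]=\mu\,\mathbb E\,\varphi(V+1). \tag{10}
$$

Taking $\varphi(j)=j$ gives $\sigma^2/\mu-1=\mathbb E(V-W)$.

Next, for each set $J$ of nonnegative integers, the Chen–Stein equation
$$
\mu\varphi(j+1)-j\varphi(j)=\mathbf 1_J(j)-\mathbb P(\mathrm{Po}(\mu)\in J)
$$
has a bounded solution with $|\varphi(j+1)-\varphi(j)|\le1/\mu$ for $j\ge1$ [BHJ, Lemma 1.1.1]. Evaluating at $j=W$, taking expectations and using (10) gives $d_{TV}(W,\mathrm{Po}(\mu))\le\mathbb E|W-V|$.

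Both claims in (a) thus follow once we show that $\mathbb E|W-V|\le\eta$.

### The three error terms

Call a set *near* if its distance from $\xi$ is at most $2r$, and *far* otherwise. The $r$-neighbourhood of a far set misses $D$, so $\mathcal X$ and $\mathcal Y_M$ have the same far $k$-clusters. Let $F_j$ count the far $k$-clusters of $\mathcal Y_j$. Then
$$
|W-V|\le\#\{\text{near }k\text{-clusters of }\mathcal X\}
+\#\{\text{near }k\text{-clusters of }\mathcal Y_{M'}\}
+|F_M-F_{M'}|.
$$

The first term has mean at most $\eta$ by Lemma 5(1) with $a=\xi_1$, because $\xi$ is independent of $\mathcal X$.

By (9), $\mu$ times the mean of the second term is exactly the expectation in Lemma 5(2). So this mean is also at most $\eta$.

The third term vanishes in the Poisson case. In the binomial case, condition on $\xi$ and let $n/2\le j<n$. Any $k$-cluster created or destroyed by adding $Y_{j+1}$ lies in $B(Y_{j+1},kr)$. Since $\nu(\cdot\mid D^c)\le2\nu$, the expected number of $k$-subsets of $\mathcal Y_{j+1}$ in this ball is at most $Ct^k$.

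Given $Y_{j+1}$ and the positions of one such subset that is far, the other points of $\mathcal Y_j$ all miss its $r$-neighbourhood with probability at most $(1-cr^d)^{j-k}$. This follows from (6), because that neighbourhood misses $D$. Hence
$$
\mathbb E|F_{j+1}-F_j|\le\eta .
$$

Finally, $n-M\sim\mathrm{Bin}(n,\nu(D))$, so
$$
\mathbb E|M-M'|\le k+Ct,\qquad \mathbb P(M<n/2)\le2^n(Cr^d)^{n/2}\le e^{-n}.
$$
Since $M$ is independent of the $Y_i$ and $t\le n$, summing the increments gives
$$
\mathbb E|F_M-F_{M'}|\le(k+Ct)\eta+ne^{-n}\le Ce^{-ct},
$$
uniformly in $\xi$. This proves (a). ∎

## 4. Proof of Theorem 2(b)–(d)

By (a), $\sigma^2\sim\mu$.

**(b)** The Berry–Esseen theorem gives $d_K((\mathrm{Po}(\mu)-\mu)/\sqrt\mu,\mathcal N)\le C\mu^{-1/2}$. Also $d_K(a\mathcal N,\mathcal N)\le C|a-1|$ for $a$ near $1$. Combine these with the two bounds in (a).

**(c)** We use [CS, Theorem 2.6]. Let $(\zeta_i)$ be finitely many centred variables indexed by points of $\mathbb Z^d$, whose sum has variance $1$. Suppose that any two subfamilies whose index sets are at $\ell^\infty$-distance greater than $L$ are independent. Then
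$$
d_K\Bigl(\sum_i\zeta_i,\mathcal N\Bigr)\le75(10L+1)^{2d}\sum_i\mathbb E|\zeta_i|^3 .
$$

Tile $\mathbb R^d$ by cubes of diameter $r$. Let $U_i$ count the $k$-clusters whose lexicographically first point lies in cube $i$. Then $U_i\in\{0,1\}$, and $U_i$ is determined by the points within $kr$ of that cube. The theorem therefore applies to $\zeta_i=(U_i-\mathbb EU_i)/\sigma$, with $L$ depending only on $d$ and $k$. Since
$$
\sum_i\mathbb E|U_i-\mathbb EU_i|^3\le\sum_i\mathbb EU_i=\mu,
$$
the resulting bound is $C\mu/\sigma^3\le C\mu^{-1/2}$.

**(d)** We use the following case of [Ch, Theorem 2.5]. Let $W$ be a symmetric function of $X_1,\dots,X_n$ that changes by at most $L$ when one point is moved. Suppose this change is unaffected by moving a second point whose old and new positions are both farther than $s$ from both positions of the first. Let $\Delta$ be the decrease in $W$ when $X_1$ is replaced by an independent copy $X_1'$. Let $Q$ count the points $X_1,\dots,X_{n+4}$ in $B(X_1,s)$. Then
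$$
d_W(\widehat W,\mathcal N)\le\frac{CL^2\sqrt n\,(\mathbb EQ^4)^{1/4}}{\sigma^2}+\frac{n\,\mathbb E|\Delta|^3}{2\sigma^3}.
$$

By volume packing, at most $3^d$ components meet a ball of radius $r$, so we can take $L$ constant. The effect on $K$ of adding or deleting a point is determined by the points within $(k+1)r$ of it, so we can take $s=(k+1)r$. Then $Q$ is stochastically dominated by $1+\mathrm{Bin}(n+3,Cr^d)$, whence $\mathbb EQ^4\le Ct^4$.

A $k$-cluster destroyed by the replacement either contains $X_1$ or comes within $r$ of $X_1'$. As $\Delta$ has a symmetric law,
$$
\mathbb E|\Delta|^3\le2L^2\,\mathbb E\Delta^+\le C(k\mu/n+r^d\mu)\le Ct\mu/n .
$$
The resulting bound is $Ct(\sqrt n/\mu+\mu^{-1/2})$. Since $\mu\le n$, this proves (d). ∎

## 5. Proof of Theorem 3

Under (1) we have $t=O(\log n)$ and $r=n^{-1/d+o(1)}$. For $p\le Cr^d$, the two versions of $w_k(p)$ have ratio
$$
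\exp O(1/n+p+np^2)=1+O(t^2/n).
$$
The same then holds for the two means, so we consider only the Poisson case.

*Lower bound.* Fix $\delta\in(0,1)$ and a ball $B(a,2s)\subset A$ on which $f\le f_0+\delta$. Restricting $\Lambda$ to $x_1\in B(a,s)$ and $x_2,\dots,x_k\in B(x_1,\delta r)$ gives
$$
\mu\ge c_\delta\,n\,t^{k-1}\exp\{-(f_0+\delta)(1+\delta)^d\theta t\}.
$$
As $\delta$ is arbitrary, $\mu\ge ne^{-(\theta f_0+o(1))t}$.

*Upper bound.* Let $\pi(a)$ be the probability that a point added at $a$ lies in a $k$-cluster. This requires fewer than $k$ sample points in $B(a,r)$. Together with the Mecke formula, this gives
$$
\mu=\frac nk\int\pi\,d\nu,\qquad \pi(a)\le Ct^ke^{-n\nu(B(a,r))}.
$$

Let $A'$ be the set of points of $A$ within $kr$ of $\partial A$. In the boundary charts of Lemma 4, these points are within vertical distance $2kr$ of the graph, so $\nu(A')=O(r)$. The charts can be chosen with arbitrarily small Lipschitz constant. Hence $A\cap B(a,r)$ contains an upward sector of volume $(\frac12-o(1))\theta r^d$. By uniform continuity of $f$, we get $\nu(B(a,r))\ge(f_1/2-o(1))\theta r^d$ uniformly on $A'$. So (1) gives
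$$
\int_{A'}\pi\,d\nu\le n^{-1/d+o(1)}e^{-\theta f_1t/2}\le n^{-c}e^{-\theta f_0t}.
$$
On $A\setminus A'$ we have $\pi\le Ct^ke^{-\theta f_0t}$. This proves the matching upper bound.

*Constant density.* The event defining $\pi(a)$ depends only on the points in $B(a,kr)$. So by scaling, $\pi=p_k(f_0t)$ on $A\setminus A'$, and
$$
k\mu/n=(1-O(r))\,p_k(f_0t)+O(n^{-c}e^{-\theta f_0t}).
$$
Theorem 1 and $t=O(\log n)$ give the stated formula. ∎

## References

[A] K. S. Alexander, Finite clusters in high-density continuous percolation: compression and sphericality. *Probab. Theory Related Fields* 97 (1993), 35–63.

[BHJ] A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*. Oxford University Press, 1992.

[Ch] S. Chatterjee, A new method of normal approximation. *Ann. Probab.* 36 (2008), 1584–1610.

[CS] L. H. Y. Chen and Q.-M. Shao, Normal approximation under local dependence. *Ann. Probab.* 32 (2004), 1985–2028.

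[Cs] B. Csikós, On the volume of Boolean expressions of large congruent balls. arXiv:1712.07892.

[G] I. Gorbovickis, Strict Kneser–Poulsen conjecture for large radii. arXiv:1006.0531.

[GP] L. Goldstein and M. D. Penrose, Normal approximation for coverage models over binomial point processes. *Ann. Appl. Probab.* 20 (2010), 696–721.

[HO] C. Hirsch and T. Owada, Large deviation principles for component counts in the dense regime. arXiv:2611.24729.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge University Press, 2018.

[PY] M. D. Penrose and X. Yang, On $k$-clusters of high-intensity random geometric graphs. *Stochastic Process. Appl.* 195 (2026), 104882. arXiv:2209.14758.

[PY2] M. D. Penrose and X. Yang, On the components of random geometric graphs in the dense limit. arXiv:2501.02676.
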